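\documentclass{amsart}
\usepackage{amssymb}
\title[Harish-Chandra Modules for Divergence Zero Vector Fields]{Classification of Harish-Chandra Modules for Divergence Zero Vector Fields on a Semisimple Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}
\begin{abstract}
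We classify the modules for the Lie algebra of divergence zero vector fields on a simply connected semisimple group $G\not\cong SL_2$ in which every irreducible representation of $G$ has finite multiplicity. Neither an action of functions nor a bound on the multiplicities is assumed. All such modules have finite length, and the non-trivial irreducible ones consist of tensor fields or of exact forms. Up to trivial submodules and quotients, the whole category is dual to a category of modules for formal vector fields. For $SL_2$ the same is proved for modules whose multiplicities grow polynomially.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group of dimension $N$, let $A=\C[G]$, and let $\cS$ be the Lie algebra of polynomial vector fields that preserve the invariant volume form. When $G$ is a torus, the central objects of representation theory are the modules with finite dimensional weight spaces. For the Lie algebra of all vector fields the irreducible ones were classified by Mathieu \cite{M} on the circle and by Billig and Futorny \cite{BF} in general. For analogues on affine space see \cite{GS} and \cite{HL}. For divergence zero vector fields on a torus, Billig and Talboom \cite{BT} classified the indecomposable modules that carry a compatible action of $A$ (category $\mathcal{J}$), and Mukherjee \cite{Mu} studied irreducible modules for $\cS\ltimes A$. Modules with a compatible action of functions and of all vector fields on an algebraic group are described by Billig and Ingalls in \cite{BI}.

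A weight decomposition is the isotypic decomposition under translations, so the problem makes sense on every $G$. An $\cS$-module is called a \emph{Harish-Chandra module} if, under left translations, it is a direct sum of finite dimensional irreducible representations $V_\lambda$ with finite multiplicities $m(\lambda)$. This paper classifies such modules, irreducible or not, on semisimple groups, without assuming that $A$ acts.

Let $S_N$ be the Lie algebra of divergence zero polynomial vector fields on $\C^N$, and $S_N^+$ the subalgebra of those vanishing at the origin. Let $\cR$ be the category of $S_N$-modules generated by a finite dimensional $S_N^+$-submodule. Call a module \emph{reduced} if it has no nonzero trivial submodule or quotient. The following statement combines Theorems \ref{classification} and \ref{irreducible}, where the functors and the actions are given.

\begin{theorem*}
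Let $G$ be simply connected and semisimple, and $G\not\cong SL_2$.
\begin{enumerate}
\item[(a)] Every Harish-Chandra $\cS$-module has finite length, and there is an integer $r$ such that $m(\lambda)=r\dim V_\lambda$ for all $\lambda\neq0$.
\item[(b)] The category of reduced Harish-Chandra modules is anti-equivalent to the category of reduced modules in $\cR$.
\item[(c)] The irreducible Harish-Chandra modules are the trivial module, the modules $d\Omega^{p-1}$ of exact $p$-forms with $1\leq p\leq N-1$, and the tensor modules $A\otimes V$, where $V$ is a finite dimensional irreducible $\mathfrak{sl}_N$-module that is not an exterior power of the natural module.
\end{enumerate}
For $G=SL_2$ the same statements hold in the category of Harish-Chandra modules whose multiplicities are bounded by a polynomial in $|\lambda|$.
\end{theorem*}

Vector fields on a torus have highest weight modules with very large multiplicities. The theorem shows that nothing of this kind exists for $\cS$ on a semisimple group of rank at least two. Whether the growth assumption can be dropped for $SL_2$ is left open. The obstacle is the helicity form, as explained at the end of Section 3.

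Section 2 sets up the notation and recalls Rudakov's description of the irreducible objects of $\cR$. In Section 3 the character of a module is shown to satisfy differential equations that force the multiplicities to grow polynomially.

Section 4 deduces that every irreducible module is annihilated by certain quadratic elements. These are versions of the differentiators of \cite{BF}, and the last step of that section adapts the $A$-cover of the same paper. The dimension count that produces the first relation is modelled on the usual proof of Bernstein's inequality.

The classification is carried out in Sections 5 and 6. The functor used there is an analogue of Casselman's Jacquet functor \cite{C}, taken at the identity element of $G$.

\section{Preliminaries}
From now on $G$ is connected, simply connected and semisimple, so $N\geq3$. Let $\Omega^p$ be the space of regular $p$-forms, $\omega$ an invariant volume form, and $U=U(\cS)$. Write $\int$ for the normalized Haar integral over a maximal compact subgroup $K$.

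The algebra $\cS$ contains the subalgebra $\fg$ of left-invariant vector fields and the subalgebra $\fk$ of right-invariant vector fields, and these commute. The group $G$ will always act by left translations, $(gf)(x)=f(g^{-1}x)$. The differential of this action is the action of $\fk$.

\begin{defn}
An $\cS$-module $M$ is a Harish-Chandra module if it is a direct sum of finite dimensional irreducible $\fk$-modules $V_\lambda$, each with finite multiplicity $m(\lambda)$. It has polynomial growth if $m(\lambda)$ is bounded by a polynomial in $|\lambda|$.
\end{defn}
The action of $\fk$ on such a module integrates to $G$, and $g(Xv)=(gX)(gv)$.

For $\beta\in\Omega^{N-2}$ define $\pi(\beta)\in\cS$ by $i_{\pi(\beta)}\omega=d\beta$. The map $\pi$ is onto, because $H^{N-1}(G)=H^{N-1}(\fg)=0$. Let $E$ be the space of left-invariant $(N-2)$-forms, and put $e(f)=\pi(fe)$ for $e\in E$ and $f\in A$. These elements span $\cS$ and take the place of the $d_{ab}(r)$ of \cite{BT}. They satisfy $g\cdot e(f)=e(gf)$ and
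\begin{equation}\label{bracket}
[X,e(f)]=e(Xf)+\pi(fL_Xe),\qquad X\in\cS.
\end{equation}

Let $A_k=A^{\otimes k}=\C[G^k]$, and let $\Delta_{ij}\subset A_k$ be the ideal of the diagonal $x_i=x_j$. A word in elements of $E$ is evaluated on $A_k$ by giving each letter its own variable:
\[
e_1\cdots e_k(f_1\otimes\dots\otimes f_k)=e_1(f_1)\cdots e_k(f_k)\in U.
\]
Brackets of letters are evaluated in the same way. An iterated bracket of $l$ letters is a multidifferential operator of total order at most $2l-1$. Therefore
\begin{equation}\label{local}
\text{an iterated bracket of $l$ letters vanishes on each $\Delta_{ij}^{2l}$.}
\end{equation}
In particular two adjacent letters, with variables $x_i$ and $x_j$, may be interchanged if the function lies in $\Delta_{ij}^4$.

\begin{lem}\label{fusion}
For each $e\in E$ there are finitely many $e'_s,e''_s\in E$ and $H_s\in A_2$ such that
\[
\sum_s[e'_s,e''_s](H_sF)=e(F(x,x))\qquad\text{for all }F\in A_2.
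\]
\end{lem}
\begin{proof}
We have $[\pi\alpha,\pi\beta]=\pi B(\alpha\otimes\beta)$, where $B(\alpha\otimes\beta)=i_{\pi\alpha}i_{\pi\beta}\omega$. The operator $B$ has total order two. Its restriction to $\Delta_{12}^2(\Omega^{N-2}\otimes\Omega^{N-2})$ is therefore $A_2$-linear, with $A_2$ acting on $\Omega^{N-2}$ through the diagonal. It suffices to show that this restriction is onto. For $h\in A$,
\[
B\big((h(x_1)-h(x_2))^2\,\alpha\otimes\beta\big)=-2\,i_ui_{u'}\omega,\qquad i_u\omega=dh\wedge\alpha,\quad i_{u'}\omega=dh\wedge\beta.
\]
At a given point $u$ and $u'$ can be any two vectors in $\ker dh$. Since $N\geq3$, any two vectors lie in a hyperplane. Thus the image is an $A$-submodule that maps onto every fibre of $\Omega^{N-2}$, and the claim follows.
\end{proof}

In particular $\cS$ is perfect, so an extension of trivial modules is trivial. Hence for any module $M$ the subquotient $\cS M/(\cS M)^{\cS}$ is reduced, and it is obtained from $M$ by discarding trivial modules only.

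\begin{lem}\label{ktrivial}
An $\cS$-module on which $\fk$ acts by zero is trivial.
\end{lem}
\begin{proof}
The kernel of the action contains $[\fk,\cS]$, and so it contains $e(f)$ whenever $\int f=0$. Apply Lemma \ref{fusion} to $F(x_1,x_2)=\tr_V(x_1x_2^{-1})$, with $V$ irreducible. For all but finitely many $V$, every $H_sF$ has zero integral in $x_1$. Thus $e(1)$ is in the kernel as well.
\end{proof}

Let $\fm\subset A$ be the ideal of the identity element. For $q\geq1$ let $\cS(q)$ consist of the fields that vanish there to order at least $q$, and define $S_N(q)$ similarly. Note that $\cS=\fk\oplus\cS(1)$. Fix formal coordinates at the identity in which $\omega$ is the standard form.

\begin{lem}\label{jets}
Taylor expansion gives $\cS/\cS(q)\cong S_N/S_N(q)$, and $\cS(q)=\sum_ee(\fm^{q+1})$. Moreover, an element of $\cS$ can take arbitrary values at finitely many distinct points.
\end{lem}
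\begin{proof}
The jets of $\beta\in\Omega^{N-2}$ at finitely many points can be prescribed. With the formal Poincar\'e lemma this gives the first and last claims. Let $\pi(\beta)\in\cS(q)$. By the Poincar\'e lemma in degrees $N-1$ and $N-2\geq1$, we have $\beta\equiv d\gamma$ modulo $\fm^{q+1}$ for a formal form $\gamma$, which can be replaced by a regular one. Since $\pi(\beta)=\pi(\beta-d\gamma)$, the second claim follows.
\end{proof}

A vector is \emph{smooth} if it is annihilated by some $\cS(q)$. By Lemma \ref{jets}, the $\cS$-modules consisting of smooth vectors are the same as the corresponding modules for $S_N$. A finite dimensional $S_N^+$-module $V$ is annihilated by some $S_N(q)$ \cite[Section 4]{BT}. Thus $\cR$ is the category of quotients of the modules
\[
I(V)=U\otimes_{U(\cS(1))}V=U(\fk)\otimes V.
\]
Identify $\cS(1)/\cS(2)$ with $\mathfrak{sl}(\fg)\cong\mathfrak{sl}_N$ by its action on $\cS/\cS(1)\cong\fg$. For an $\mathfrak{sl}(\fg)$-module $V$, the dual $I(V)^*$ is the module of formal tensor fields of type $V^*$. The formal de Rham complex is dual to an exact sequence
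\begin{equation}\label{derham}
0\to I(\Lambda^N\fg)\to\dots\to I(\Lambda^1\fg)\to I(\Lambda^0\fg)\to\C\to0.
\end{equation}
Let $B_p$ be the image of $I(\Lambda^p\fg)$ in $I(\Lambda^{p-1}\fg)$. The following result is quoted without proof.

\begin{thm}[Rudakov \cite{R}, see also \cite{BDK}]\label{rudakov}
Every module in $\cR$ has finite length. The irreducible modules in $\cR$ are, without repetition, $\C$, the $B_p$ with $1\leq p\leq N-1$, and the $I(V)$, where $V$ is a finite dimensional irreducible $\mathfrak{sl}(\fg)$-module not isomorphic to any $\Lambda^p\fg$.
\end{thm}
Since $S_N^+$ acts locally finitely on these modules, $\cR$ is closed under submodules.

\section{Polynomial Growth}
Let $M$ be a Harish-Chandra module. For $p\in A$ the operator $\bar p=\int p(g)g\,dg$ on $M$ has finite rank. Define
\[
\chi(p)=\tr(\bar p),\qquad\tau(p\otimes u)=\tr(\bar p\,u),\qquad u\in U.
\]
If $p$ is the character of $V_\lambda^*$, then $\chi(p)=m(\lambda)$. For $y\in\fk$ we have $y\bar p=\overline{yp}$, so
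\begin{equation}\label{tauchi}
\tau(p\otimes y)=\chi(yp).
\end{equation}
Elements of $A\otimes U$ are viewed as $U$-valued functions of $g\in G$. Let $R$ be the largest $A$-submodule of $A\otimes\fk$ on which $\tau$ vanishes.

For $f\in A$ put $f_g(x)=f(x^{-1}gx)-f(g)$, and let $\eta_g\in\fk^*$ be the differential of $f_g$ at $x=1$. If $g$ is not central, then $f$ can be chosen so that $\eta_g\neq0$.

\begin{lem}\label{trace}
For all $f\in A$ and $y_1,y_2,y_3\in\fk$ the following function belongs to $R$:
\begin{equation}\label{relation}
g\mapsto\eta_g(y_1)\Big(\eta_g(y_1)[y_2,y_3]+\eta_g(y_2)[y_3,y_1]+\eta_g(y_3)[y_1,y_2]\Big).
\end{equation}
\end{lem}
\begin{proof}
Choose $e\in E$ equal to $i_{y_1}i_{y_2}\omega$ at the identity, and let $a(g)=e(f_g^2)$. Write $a=\sum_ip_i\otimes a_i\in A\otimes\cS$. Left translation by $g$ fixes $f_g$, so $a(g)$ commutes with $g$ on $M$. For $p\in A$ and $b\in\cS$ it follows that
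\[
\tau(pab)=\sum_i\tr(a_i\,\overline{pp_i}\,b)=\sum_i\tr(\overline{pp_i}\,b\,a_i)=\tau(pba).
\]
Thus $\tau(p[a,b])=0$.

Under right translations $\cS=\fk\oplus[\fg,\cS]$. Let $\pr$ be the projection onto $\fk$. Since $\fg$ commutes with $\bar p$, the functional $\tau$ vanishes on $A\otimes[\fg,\cS]$. Therefore $\pr[a,b]\in R$.

Identify $\alpha\in\fk^*$ with a right-invariant $1$-form, so that $\alpha(\pr X)=\int\alpha(X)$. For $b=\pi(\beta)$, Stokes' theorem gives
\[
\alpha(\pr[a(g),b])=-\int(L_{a(g)}\alpha)(b)=c\int_KL_{a(g)}d\alpha\wedge\beta,
\]
with a constant $c\neq0$. The forms $L_{a(g)}d\alpha$ span a finite dimensional space, and the pairing of $\Omega^2$ with $\Omega^{N-2}$ is nondegenerate. So $\beta$ can be chosen to make the right hand side equal to $(L_{a(g)}d\alpha)(y_1,y_3)$ at $x=1$, for all $g$ and $\alpha$.

The field $a(g)$ vanishes at $x=1$. Its linear part is $2\eta_g\otimes u$, where $u=\eta_g(y_1)y_2-\eta_g(y_2)y_1$. Hence $L_{a(g)}d\alpha=2\eta_g\wedge i_ud\alpha$ at that point. Since $d\alpha(y,y')=-\alpha([y,y'])$ for $y,y'\in\fk$, we find that $\pr[a,b]$ is $-2$ times the function (\ref{relation}).
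\end{proof}

\begin{prop}\label{growth}
If $G\not\cong SL_2$, then every Harish-Chandra module has polynomial growth.
\end{prop}
\begin{proof}
Let $\fz\subset A$ be the ideal of the centre of $G$. A functional that vanishes on a power of $\fz$ is a finite combination of derivatives at central elements. Its value on the character of $V_\lambda^*$ is then bounded by a polynomial in $|\lambda|$.

Suppose first that $G$ is simple. Let $g$ be non-central, and choose $f$ and $y_1$ with $\eta_g(y_1)=1$. For $y_2,y_3\in\ker\eta_g$ the value of (\ref{relation}) at $g$ is $[y_2,y_3]$. These brackets span $\fk$. Indeed, if $\alpha\in\fk^*$ vanishes on them, then the form $\alpha([\cdot,\cdot])$ has rank at most two, whereas a nonzero coadjoint orbit of a simple Lie algebra other than $\mathfrak{sl}_2$ has dimension at least four.

Thus the finitely generated $A$-module $(A\otimes\fk)/R$ is supported on the centre, and $\fz^c\otimes\fk\subset R$ for some $c$. By (\ref{tauchi}), $\chi$ vanishes on $\fk(\fz^c)$. So $\chi\circ\square$ vanishes on $\fz^{c+1}$, where $\square\in U(\fk)$ is the Casimir element. The eigenvalues of $\square$ on non-trivial characters are bounded away from zero, and the claim follows.

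Now let $G=\prod_iG_i$ have at least two simple factors, with $\fk=\bigoplus_i\fk_i$. Let $\fz_j\subset\C[G_j]$ be the ideal of the centre, and let $A^0_i=\fk_iA$ be the space of functions with zero integral over the $i$th factor. For $i\neq j$ take $f\in\C[G_j]$, $y_1\in\fk_j$ and $y_2,y_3\in\fk_i$. Then (\ref{relation}) equals $\eta_g(y_1)^2[y_2,y_3]$. Hence $\fz_j^c\otimes\fk_i\subset R$ for some $c$, and $\chi$ vanishes on $\fz_j^cA^0_i$.

Choose $\phi_j\in\fz_j^c$ with $\int\phi_j=1$, and let $\epsilon_j(p)=p-\phi_j\int_jp$, where $\int_j$ is the integral over the $j$th factor. The $\epsilon_j$ are commuting projections onto the $A_j^0$, and each of them preserves every $\fz_l^cA$. Thus $\chi'=\chi\circ\prod_j\epsilon_j$ vanishes on every $\fz_l^cA$, and so on a power of $\fz$. For $j\neq i$ we have $(1-\epsilon_j)A^0_i\subset\fz_j^cA^0_i$, so $\chi'=\chi$ on $A_i^0$. Every non-trivial irreducible character lies in some $A_i^0$, which completes the proof.
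\end{proof}

For $G=SL_2$ the algebra $\cS$ has a nondegenerate invariant bilinear form, the helicity $\int_K\beta\wedge d\beta'$. Pairing with $y\in\fk$ is then a functional invariant under the centralizer of $y$, and the vector fields (\ref{relation}) are tangent to the conjugacy classes, so they impose no condition on $\chi$. This is the only place where $SL_2$ is exceptional. \emph{In the rest of the paper all Harish-Chandra modules are assumed to have polynomial growth.}

\section{Differentiators}
Fix a finite dimensional subspace $A[1]\subset A$ that contains $1$, generates $A$, and is stable under inversion and under left and right translations. Put
\[
A[n]=A[1]^n,\qquad A_k[n]=A[n]^{\otimes k},\qquad\cS[n]=\cS\cap(A[n]\otimes\fg).
\]
Then $e(A[n])\subset\cS[n]$. For a Harish-Chandra module $M$, let $M[n]$ be the sum of the isotypic components whose types occur in $A[n]$. The $M[n]$ exhaust $M$, and $\cS[a]M[n]\subset M[n+a]$. By polynomial growth, $\dim M[n]=O(n^d)$ for some $d$.

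Let $D(x_i,x_j)$ be the span of the functions $h(x_i)-h(x_j)$ with $h\in A[1]$. It generates $\Delta_{ij}$. The space $\cD_k=\prod_{i<j}D(x_i,x_j)\subset A_k[k]$ generates the ideal $\fd_k=\prod_{i<j}\Delta_{ij}$. Define the spaces of \emph{differentiators}
\[
Z_k(m,n)=\operatorname{Span}\{e_1\cdots e_k(F)\mid e_i\in E,\ F\in\cD_k^mA_k[n]\},\qquad Z_k(m)=\bigcup_nZ_k(m,n).
\]
For $k=0$ both are taken to be $\C$. An element $X\in\cS[a]$ acts diagonally on $A_k$ and maps $D(x_i,x_j)$ into $D(x_i,x_j)A_k[a]$. Also $L_XE\subset A[a]E$. So (\ref{bracket}) gives
\begin{equation}\label{adstable}
[\cS[a],Z_k(m,n)]\subset Z_k(m,n+a).
\end{equation}
In particular the vectors annihilated by $Z_k(m)$ form a submodule.

\begin{lem}\label{doubling}
There is a constant $c=c(k)$ such that for all $m\geq4$ and all $n$,
\[
Z_k(4m,2n)\subset Z_k(m)\,Z_k(m,n+cm).
\]
\end{lem}
\begin{proof}
The space $\cD_k^{4m}A_k[2n]$ is spanned by products $F$ of four elements of $D(x_i,x_j)^m$ for each $i<j$, and two elements of $A[n]$ in each variable $x_i$. Replace $x_i$ by two variables $x_i',x_i''$ and lift $F$ to $\tilde F\in A_{2k}$ as follows. The four factors of the pair $i<j$ are placed in the variables $(x_i',x_j')$, $(x_i',x_j'')$, $(x_i'',x_j')$ and $(x_i'',x_j'')$. The two factors in $x_i$ are placed in $x_i'$ and $x_i''$. For $e_i$ in a fixed basis of $E$, Lemma \ref{fusion} gives
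\[
e_1\cdots e_k(F)=\sum_{s_1,\dots,s_k}[e'_{s_1},e''_{s_1}]\cdots[e'_{s_k},e''_{s_k}]\Big(\tilde F\prod_iH_{s_i}(x_i',x_i'')\Big).
\]
Expand the brackets. By (\ref{local}), letters from different brackets may be interchanged. In each term, move the $k$ letters that come first in their brackets to the left of the other $k$. Each of the two groups has its own factor from $\cD_k^m$, and the remaining factors have degree at most $n+cm$ in each variable.
\end{proof}

The next lemma says that a relation which holds up to a degree linear in $m$ holds in all degrees.

\begin{lem}\label{propagation}
Let $M$ be an irreducible $\cS$-module with $Z_k(m)M\neq0$ for all $k$ and $m$. Then there are constants $C_k$ such that, for $m\geq4$, no nonzero vector of $M$ is annihilated by $Z_k(m,C_km)$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Suppose that $Z_k(m,n)v=0$ with $n\geq C_km$. It suffices to show, for $C_k$ large enough, that $Z_k(m,n+1)v=0$. For then $Z_k(m)v=0$, and $v=0$ by irreducibility.

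As long as $n\geq4cm$, Lemma \ref{doubling} allows us to replace $(m,n)$ by $(4m,\lceil3n/2\rceil)$. Choose $t$ with $(3/2)^t\geq2k$ and put $m_1=4^tm$. If $C_k$ is large, then
\begin{equation}\label{doubled}
Z_k(m_1,2kn)v=0.
\end{equation}

The space $Z_k(m,n+1)$ is spanned by elements $z=e_1\cdots e_k(\delta f_1\cdots f_k)$, where $\delta\in\cD_k^m$ and $f_i=h_i(x_i)^{n+1}$ with $h_i\in A[1]$. Let
\[
z'=e'_1\cdots e'_{k-1}(F'),\qquad F'\in\cD_{k-1}^{m_1}A_{k-1}[C_{k-1}m_1],
\]
with variables $w_1,\dots,w_{k-1}$. By the induction hypothesis it is enough to prove that $z'zv=0$. Write $f_i=P_i+Q_i$, where
\[
P_i=h_i(x_i)^{n+1-(k-1)m_1}\prod_{j=1}^{k-1}\big(h_i(x_i)-h_i(w_j)\big)^{m_1}.
\]
Then $Q_i$ has degree at most $n$ in $x_i$ and at most $m_1$ in each $w_j$, and
\[
f_1\cdots f_k=Q_1\cdots Q_k+\sum_iQ_1\cdots Q_{i-1}P_if_{i+1}\cdots f_k.
\]
The first term contributes to $z'z$ an element of $UZ_k(m,n)$, which annihilates $v$.

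In the $i$th term of the sum, the factor $\delta$ allows us to move $e_i$ next to $e'_{k-1}$. The product $F'P_i$ is a sum of multiples of elements of $\cD_k^{m_1}$ in the variables $w_1,\dots,w_{k-1},x_i$. If $C_k$ is large, the remaining factors have degree at most $2n$ in each variable. So this term contributes an element of $Z_k(m_1,2n)\,\cS[2n]^{k-1}$. By (\ref{adstable}) it lies in $UZ_k(m_1,2kn)$, and by (\ref{doubled}) it annihilates $v$.
\end{proof}

\begin{prop}\label{somek}
An irreducible Harish-Chandra module $M$ is annihilated by some $Z_k(m)$.
\end{prop}
\begin{proof}
Suppose not, and fix $k>2d$. Write $\cD=\cD_k$. Below, $c,c_1,c_2,\dots$ are constants that depend only on $k$ and on the choices made for $G$. Let $T_a$ be the space of all $P\in A_k$ such that
\[
e_1\cdots e_k(FP)\,M[a]=0\qquad\text{for all }e_i\in E\text{ and }F\in\cD^{4k+4}A_k[a].
\]

\emph{Step 1. For any fixed integer $C\geq1$ and all large $\ell$, the space $T_{C\ell}$ contains a nonzero $P\in A_k[\ell]$.} Put $a=C\ell$ and $n=a+k(a+c)$, with $c$ to be specified. Consider the conditions
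\begin{equation}\label{count}
e_1\cdots e_k(HP)\,M[n]=0\qquad\text{for all }e_i\in E\text{ and }H\in A_k[c].
\end{equation}
They are $O(\ell^{2d})$ linear conditions on $P\in A_k[\ell]$, and $\dim A_k[\ell]\geq\ell^k$. So they have a nonzero solution.

To see that $P\in T_a$, take $F_0\in A_k[a]$ and $\Xi\in\prod_{i\neq j}D(w_i,x_j)^{2k+2}$. For $e_i$ in a fixed basis of $E$, use the data of Lemma \ref{fusion} to form
\[
\sum_{s_1,\dots,s_k}\operatorname{ad}e'_{s_1}\cdots\operatorname{ad}e'_{s_k}(e''_{s_1}\cdots e''_{s_k})\Big(\Xi(w,x)F_0(w)P(x)\prod_iH_{s_i}(w_i,x_i)\Big),
\]
where $e'_{s_i}$ has variable $w_i$ and $e''_{s_i}$ has variable $x_i$. Let $c$ bound the degrees of $\Xi\prod_iH_{s_i}$. Writing out the commutators and using (\ref{count}) shows that this element annihilates $M[a]$.

On the other hand, expand it by the Leibniz rule. By (\ref{local}), every term in which some $e'_{s_i}$ acts on the $j$th factor with $j\neq i$ vanishes. What remains is $e_1\cdots e_k(\Xi(x,x)F_0P)$. The functions $\Xi(x,x)$ span $\cD^{4k+4}$, so $P\in T_a$.

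\emph{Step 2. Derivatives.} Clearly $A_k[b]T_a\subset T_{a-b}$. By (\ref{bracket}) also $X(T_a)\subset T_{a-b}$ for $X\in\cS[b]$. By Lemma \ref{jets}, the map $A_k\otimes\cS\to\operatorname{Der}(A_k)$ is onto away from the diagonals. Its image therefore contains $\cD^{c_1}\fg^{\oplus k}$ for some $c_1\geq1$. Hence $\delta\,y(T_a)\subset T_{a-c_2}$ for $\delta\in\cD^{c_1}$ and $y\in\fg^{\oplus k}$.

Let $U_j$ be the $j$th term of the standard filtration of $U(\fg^{\oplus k})$. Induction on $j$ gives
\begin{equation}\label{derivatives}
\cD^{c_1j}\,U_j(T_a)\subset T_{a-c_3j}.
\end{equation}
Indeed, for $\delta'\in\cD^{c_1j}$ and $Q\in U_j(T_a)$ we have $\delta\delta'y(Q)=\delta\,y(\delta'Q)-\delta\,y(\delta')Q$, and $\delta\,y(\delta')\in\cD^{c_1j}A_k[kc_1]$.

\emph{Step 3. Conclusion.} The weights of $A_k[\ell]$ under $\fg^{\oplus k}$ are $O(\ell)$. So on this space each root vector and each coroot satisfies a polynomial equation of degree $O(\ell)$. By the PBW theorem, $U_j(P)$ is the whole submodule generated by $P$ when $j=c_4\ell$.

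This submodule contains the functions $\langle\xi,xv_i\rangle$ of $x\in G^k$, where $\{v_i\}$ is a basis of an irreducible representation of $G^k$ and $\xi\neq0$. Choose $v$ with $\langle\xi,v\rangle=1$. Then
\[
\sum_i\langle\xi,xv_i\rangle\langle v_i^*,x^{-1}v\rangle=1,
\]
and the second factors lie in $A_k[\ell]$. Now (\ref{derivatives}) gives $\cD^{c_1c_4\ell}\subset T_{(C-c_5)\ell}$. In other words,
\[
Z_k\big(4k+4+c_1c_4\ell,\,(C-c_5)\ell\big)\,M[(C-c_5)\ell]=0.
\]
For large $C$, and then large $\ell$, this contradicts Lemma \ref{propagation}.
\end{proof}

\begin{prop}\label{quadratic}
An irreducible Harish-Chandra module $M$ is annihilated by some $Z_2(m)$.
\end{prop}
\begin{proof}
Let $k$ be minimal such that $Z_{k+1}(m)M=0$ for some $m\geq4$, and suppose that $k\geq2$. By minimality and irreducibility, no nonzero vector of $M$ is annihilated by any $Z_k(m')$.

Let $\cN\subset\Hom(A_k,M)$ be the span of the maps
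\[
F\mapsto e_1\cdots e_k(HF)v,\qquad H\in\fd_k^m,\quad v\in M.
\]
It is a nonzero $A_k$-module. By (\ref{bracket}) it is also an $\cS$-module, with $(X\varphi)(F)=X\varphi(F)-\varphi(XF)$, and the two actions satisfy the Leibniz rule. The group $G$ acts rationally on $\cN$.

We claim that restriction to some finite dimensional $G$-stable subspace $W\subset A_k$ is injective on $\cN$. In the variables $w_1,\dots,w_k,x_1,\dots,x_k$ let $I_j$ be the product over $i$ of the ideals of the diagonals $w_j=x_i$. Consider $A_{2k}/\sum_jI_j^m$ as a module over functions of $w$. Where the $w_j$ are distinct, $x$ is a permutation of $w$ on its support, so over this open set the module is finitely generated. Choose $W$ so that $1\otimes W$ generates it there. Then for each $F\in A_k$ there is an $m'$ with
\begin{equation}\label{finite}
\fd_k^{m'}\otimes F\subset A_k\otimes W+\sum_jI_j^m.
\end{equation}

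For $\varphi\in\cN$, the map $F'\otimes F\mapsto e'_1\cdots e'_k(F')\varphi(F)$ vanishes on $\fd_k^m(w)I_j^m$. Indeed, the letter $e'_j$ can be moved next to $e_1$, and this produces an element of $UZ_{k+1}(m)$. If $\varphi(W)=0$, then (\ref{finite}) gives $Z_k(m+m')\varphi(F)=0$, so $\varphi(F)=0$. This proves the claim.

It follows that $\cN^G\subset\Hom_G(W,M)$ is finite dimensional. As a $G$-equivariant module over functions of $x_1$, we have $\cN=A\otimes\cN^G$. So $\bar\cN=\cN/\fm(x_1)\cN\cong\cN^G$ is finite dimensional. It carries compatible actions of $\cS(1)$ and of functions of $x_2$. Its annihilator in $A$ is thus an $\cS(1)$-stable ideal of finite codimension, and every field in $\cS(1)$ vanishes at the zeros of this ideal. By Lemma \ref{jets} the only possible zero is the identity, so the ideal contains some $\fm^q$.

For $f\in\fm^q$ the function $f(x_1^{-1}x_2)$ preserves $\cN^G$ and acts on it as $f(x_2)$ acts on $\bar\cN$. Hence it annihilates $\cN$. These functions generate $\Delta_{12}^q$. Therefore $Z_k(m+q)M=0$, which contradicts the choice of $k$.
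\end{proof}

\section{Classification}
For $Y\in\cR$ let $Y^\circ\subset Y^*$ be the $\cS$-module of $\fk$-finite functionals. For a Harish-Chandra module $M$ let $J(M)\subset M^*$ be the submodule of smooth vectors, and let $M^\vee\subset M^*$ be the submodule of $\fk$-finite vectors.

Since $G$ is simply connected, the $\fk$-finite functionals on $U(\fk)$ form the algebra $A$. Hence
\[
I(V)^\circ\cong A\otimes V^*.
\]
The coinduced module $I(V)^*$ has a compatible action of functions, and so does $I(V)^\circ$. These modules are the analogues for $G$ of the modules in category $\mathcal{J}$.

\begin{lem}\label{rank}
For $Y\in\cR$, the module $Y^\circ$ is a Harish-Chandra module, and its multiplicities are $m(\lambda)=\rk(Y)\dim V_\lambda$ for all $\lambda\neq0$. The integer $\rk(Y)$ is additive in exact sequences and vanishes only when $Y$ is trivial. Moreover $\rk I(V)=\dim V$ and $\rk B_p=\binom{N-1}{p-1}$.
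\end{lem}
\begin{proof}
The space $\Hom_\fk(V_\lambda,Y^\circ)$ is dual to $H_0(\fk,V_\lambda\otimes Y)$, which is finite dimensional because $Y$ is finitely generated over $U(\fk)$. Let $\lambda\neq0$. Then $H_*(\fk,V_\lambda)=0$ by Whitehead's theorem.

The sequence (\ref{derham}) is a free resolution of $\C$ over $U(\fk)$. Therefore $H_i(\fk,V_\lambda\otimes B_p)=H_{i+p}(\fk,V_\lambda)=0$ for $i\geq1$, and
\[
\dim H_0(\fk,V_\lambda\otimes B_p)=\sum_{j\geq0}(-1)^j\binom{N}{p+j}\dim V_\lambda=\binom{N-1}{p-1}\dim V_\lambda.
\]
The modules $I(V)$ are free over $U(\fk)$. By Theorem \ref{rudakov}, the higher homology vanishes for every $Y\in\cR$. Thus $H_0(\fk,V_\lambda\otimes Y)$ is exact in $Y$, and the lemma follows.
\end{proof}

We now construct smooth functionals on a Harish-Chandra module $M$. Let $\xi\in M^\vee$, $e\in E$ and $v\in M$. The functional $f\mapsto\xi(e(f)v)$ vanishes on all but finitely many isotypic components of $A$. So there is a unique $c_{\xi,e,v}\in A$ with
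\[
\xi(e(f)v)=\int f\,c_{\xi,e,v}\qquad\text{for all }f\in A.
\]
Define $\kappa_e(\xi)\in M^*$ by $\kappa_e(\xi)(v)=c_{\xi,e,v}(1)$. In the other direction, for $\phi\in M^*$ let $\phi_v\in A$ be the function $g\mapsto\phi(g^{-1}v)$. For $a\in A$ define $\xi_{a,\phi}\in M^\vee$ by $\xi_{a,\phi}(v)=\int a\phi_v$.

\begin{lem}\label{kappa}
Let $M$ be a Harish-Chandra module.
\begin{enumerate}
\item[(a)] Let $\Xi\subset M^\vee$ and $M'\subset M$ be $G$-stable subspaces. If $\kappa_e(\Xi)$ vanishes on $M'$ for all $e$, then $\Xi$ vanishes on $\cS M'$.
\item[(b)] If $Z_2(m)M=0$, then $\kappa_e(M^\vee)\subset J(M)$.
\item[(c)] Let $\phi\in M^*$ be annihilated by $\cS(q)$, and let $W\subset A$ be a subspace that maps onto $A/\fm^{q+1}$. Then
\[
U(\fk)\cS\phi=\sum_{e\in E,\;a\in W}U(\fk)\kappa_e(\xi_{a,\phi}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the identity $c_{\xi,e,v}(g)=\kappa_e(g^{-1}\xi)(g^{-1}v)$.

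For (b), let $h\in\fm^m$ and write $h(x_1^{-1}x_2)=\sum_ia_i(x_1)h_i(x_2)$. This function lies in $\Delta_{12}^m$, so $\sum_ie(fa_i)e'(h_i)v=0$ for all $f$. Hence $\sum_ia_i\,c_{\xi,e,e'(h_i)v}=0$. Evaluating at the identity and using $\sum_ia_i(1)h_i=h$ gives $\kappa_e(\xi)(e'(h)v)=0$. By Lemma \ref{jets}, $\kappa_e(\xi)$ is smooth.

For (c), fix $e$ and let $u_i$ be the PBW monomials of order at most $q$ in $U(\fg)$. Since $\phi\circ e(h)=0$ for $h\in\fm^{q+1}$, we can write
\[
\phi\circ e(h)=\sum_i(u_ih)(1)\,\phi^i,
\]
where the $\phi^i$ span the space $e(A)\phi$. The $u_i$ commute with left translations, so $\phi_{e(f)v}=\sum_i(u_if)\,\phi^i_v$. Integration by parts gives
\[
\kappa_e(\xi_{a,\phi})(v)=\sum_iu_i^t(a\phi^i_v)(1),
\]
where $u\mapsto u^t$ is the antipode. The derivatives of $\phi^i_v$ at the identity are the values at $v$ of elements of $U(\fk)\phi^i$. Thus $\kappa_e(\xi_{a,\phi})\in\sum_iU(\fk)\phi^i$. If $a\in\fm^j$, the same formula shows that
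\[
\kappa_e(\xi_{a,\phi})\equiv(-1)^j\sum_{\operatorname{ord}u_i=j}(u_ia)(1)\,\phi^i\mod\sum_{\operatorname{ord}u_i>j}U(\fk)\phi^i.
\]
The numbers $(u_ia)(1)$ in this sum can be prescribed with $a\in W\cap\fm^j$. Descending induction on $j$ gives the opposite inclusion.
\end{proof}

\begin{prop}\label{jacquet}
Let $M$ be a Harish-Chandra module with $Z_2(m)M=0$. Then $\cS J(M)\in\cR$, and the kernel and cokernel of the natural map $M\to(\cS J(M))^\circ$ are trivial modules.
\end{prop}
\begin{proof}
The functionals annihilated by $\cS(q)$ form an $\cS(1)$-submodule of $J(M)$. Choose a finite dimensional $W$ in Lemma \ref{kappa}(c). The map $\phi\mapsto(a\mapsto\xi_{a,\phi})$ on this submodule has finite rank, because the $\xi_{a,\phi}$ with $a\in W$ involve only finitely many isotypic components. Its kernel consists of $\cS$-invariant functionals, and these form a finite dimensional space. So the submodule is finite dimensional, and $J(M)$ is a union of modules in $\cR$.

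Let $Y\subset J(M)$ belong to $\cR$. We claim that $M\to Y^\circ$ has trivial cokernel. The functionals $\xi_{a,\phi}$ with $\phi\in Y$ separate the points of $Y^\circ$ and span a $G$-stable space. Hence they span $(Y^\circ)^\vee$. By Lemma \ref{kappa}(c), applied to $Y^\circ$, every $\kappa_e(\xi)$ with $\xi\in(Y^\circ)^\vee$ is given by an element of $Y$.

Suppose that $\xi$ vanishes on the image of $M$. Then so does $\kappa_e(\xi)$. Since $Y\subset M^*$, this forces $\kappa_e(\xi)=0$. By Lemma \ref{kappa}(a), $\xi$ vanishes on $\cS Y^\circ$. Thus the image of $M$ contains $\cS Y^\circ$, as claimed.

In particular $\rk(Y)\dim V_\lambda\leq m(\lambda)$ for $\lambda\neq0$, so we may choose $Y$ of maximal rank. By Lemma \ref{rank}, $J(M)/Y$ is trivial. Hence $\cS J(M)\subset Y$, and $\cS J(M)\in\cR$. The claim above applies to this module too.

Finally, let $M'$ be the submodule of vectors on which all of $J(M)$ vanishes. By Lemma \ref{kappa}(a) and (b), $\cS M'=0$. If $\cS J(M)$ vanishes on $v$, then $\cS v\subset M'$. So $\cS\cS v=0$, and $\cS v=0$ because $\cS$ is perfect.
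\end{proof}

For reduced modules define
\[
\Phi(Y)=\cS Y^\circ,\qquad\Psi(M)=\cS J(M).
\]
Both are reduced. Indeed they equal their own images under $\cS$, and an invariant functional on a reduced module is zero.

\begin{thm}\label{classification}
Let $G\not\cong SL_2$, or let $G=SL_2$ and consider only modules of polynomial growth.
\begin{enumerate}
\item[(a)] Every Harish-Chandra module has finite length, and there is an integer $r$ such that $m(\lambda)=r\dim V_\lambda$ for all $\lambda\neq0$.
\item[(b)] The functors $\Phi$ and $\Psi$ are mutually inverse anti-equivalences between the reduced modules in $\cR$ and the reduced Harish-Chandra modules.
\item[(c)] Every reduced Harish-Chandra module embeds in $I(V)^\circ\cong A\otimes V^*$ for some finite dimensional $S_N^+$-module $V$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{growth}, all modules considered have polynomial growth. Let $M$ be irreducible and non-trivial. Propositions \ref{quadratic} and \ref{jacquet} give $M\cong\Phi\Psi(M)$. By Lemma \ref{rank}, $M$ contains the adjoint representation of $G$.

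Now let $M$ be arbitrary. Every nonzero subquotient of $M$ has an irreducible subquotient, so it contains the trivial or the adjoint representation of $G$. The length of $M$ is therefore at most the sum of these two multiplicities. Lemma \ref{doubling} gives $Z_2(4m)\subset Z_2(m)Z_2(m)$. By Proposition \ref{quadratic} and induction on the length, $M$ is annihilated by some $Z_2(m)$. Proposition \ref{jacquet} and Lemma \ref{rank} now prove (a), with $r=\rk\cS J(M)$. They also show that $M\to\Phi\Psi(M)$ is an isomorphism when $M$ is reduced.

Let $Y\in\cR$ be reduced, and let $Y_0$ be the kernel of the natural map $Y\to\Psi\Phi(Y)$. Every functional in $Y^\circ$ vanishes on $\cS Y_0$, so $(Y/\cS Y_0)^\circ=Y^\circ$ and $\rk\cS Y_0=0$. Thus $\cS Y_0$ is trivial. Since $Y$ is reduced, $\cS Y_0=0$, and then $Y_0=0$. By the proof of (a), the modules $Y$ and $\Psi\Phi(Y)$ have the same rank. So the cokernel is trivial, and it is zero because $\Psi\Phi(Y)$ is reduced. This proves (b).

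For (c), write $\Psi(M)$ as a quotient of some $I(V)$. Then $M\subset\Psi(M)^\circ\subset I(V)^\circ$.
\end{proof}

\section{Irreducible Tensor Modules}
For $X\in\cS$ define $\theta(X)\in A\otimes\mathfrak{sl}(\fg)$ by $\theta(X)y=[X,y]$, $y\in\fg$. Its trace is zero because $X$ preserves $\omega$. For a finite dimensional $\mathfrak{sl}(\fg)$-module $V$, the \emph{tensor module} is $T(V)=A\otimes V$ with the action
\begin{equation}\label{tensoraction}
X(f\otimes v)=X(f)\otimes v+f\,\theta(X)v.
\end{equation}
This is the Lie derivative written in a left-invariant frame (compare \cite{BI}). In particular $T(\Lambda^p\fg^*)=\Omega^p$. Evaluation at the identity is a map of $\cS(1)$-modules $T(V)\to V$, and it identifies $T(V)$ with $I(V^*)^\circ$.

\begin{thm}\label{irreducible}
Under the assumptions of Theorem \ref{classification}, every irreducible Harish-Chandra module is isomorphic to exactly one of the following irreducible modules.
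\begin{enumerate}
\item[(a)] The trivial module $\C$.
\item[(b)] The module $d\Omega^{p-1}$ of exact $p$-forms, where $1\leq p\leq N-1$. Here $r=\binom{N-1}{p-1}$.
\item[(c)] The module $T(V)$ with the action (\ref{tensoraction}), where $V$ is a finite dimensional irreducible $\mathfrak{sl}(\fg)$-module not isomorphic to any $\Lambda^p\fg^*$. Here $r=\dim V$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Y\in\cR$ be irreducible and non-trivial, and let $M'\subset\Phi(Y)$ be an irreducible submodule. It is non-trivial because $\Phi(Y)$ is reduced. The map $Y\to\Psi(M')$ is nonzero, hence injective, so $\rk\Psi(M')\geq\rk Y$. Comparing multiplicities, we see that $\fk$ acts by zero on $\Phi(Y)/M'$. By Lemma \ref{ktrivial} this quotient is trivial, and so it is zero. Thus $\Phi(Y)$ is irreducible.

Conversely, let $M$ be irreducible and non-trivial, and let $Y\subset\Psi(M)$ be an irreducible submodule. It is non-trivial, and the nonzero map $M\to\Phi(Y)$ is an isomorphism. By Theorem \ref{classification}(b), it remains to compute $\Phi$ on the modules listed in Theorem \ref{rudakov}.

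Let $V$ be irreducible and non-trivial. An invariant functional on $T(V)$ is $G$-invariant, so it is given by integration against a constant element of $T(V^*)$. This element is $\cS$-invariant, so it is fixed by $\mathfrak{sl}(\fg)$ and must vanish. Hence $\cS T(V)=T(V)$ and $\Phi(I(V^*))=T(V)$.

By (\ref{derham}), $B_p^\circ$ is the module of closed $p$-forms. Cartan's formula gives $\cS B_p^\circ\subset d\Omega^{p-1}$. For $2\leq p\leq N-1$ we have just seen that $\cS\Omega^{p-1}=\Omega^{p-1}$. For $p=1$ we have $A=\C\oplus\fk A$. In both cases $\cS\,d\Omega^{p-1}=d\Omega^{p-1}$, and therefore $\Phi(B_p)=d\Omega^{p-1}$. The values of $r$ are given by Lemma \ref{rank}.
\end{proof}

\end{document}
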